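\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Sph}{\mathcal{S}^2}
\newcommand{\ah}{\textup{A}$\mathbb{H}$}
\newcommand{\ot}{\otimes}
\newcommand{\oth}{\otimes_{\mathbb{H}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Short proofs in quaternionic algebra, \\
with an application to hypercomplex geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\begin{quote}
{\it Simplify, simplify.}

\hfill Thoreau, Walden (1854)
\end{quote}

Joyce \cite{Joy1,Joy2} discovered that quaternionic vector spaces have a
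commutative tensor product $\oth$, once each is equipped with a suitable
real subspace. He calls these objects {\it \ah-modules}. The central
algebraic theorem of his theory \cite[Th.~1.2.6]{Joy2} says that the
product of a {\it stable} \ah-module with a {\it semistable} one is
semistable, computes its dimensions, and shows that products of stable
\ah-modules are stable. The central geometric theorem
\cite[Th.~3.2.5]{Joy2} says that the q-holomorphic functions on a
hypercomplex manifold form a commutative algebra with respect to $\oth$.
We prove both in full, starting from the definitions.

The first theorem is the harder one, and our proof of it is elementary
linear algebra. Given a stable $U$ and a semistable $V$, we write down a
linear map from $U\oth V$ onto an ordinary real tensor product. The
dimension of $U\oth V$ is then given by rank and nullity, and
semistability follows on evaluating the map on products $uv$. The second
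theorem reduces to the Leibniz rule for real functions.

Chapter 1 recalls the definitions and proves the first theorem, as
Theorem \ref{mainthm}. Chapter 2 proves the second, as Theorem
\ref{halgthm}. Chapter 3 compares the arguments with earlier ones.

Apart from Joyce's papers, the closest work is that of Quillen
\cite{Qui}, who explains $\oth$ through coherent sheaves on
$\mathbb{CP}^1$. Widdows \cite{Wid} describes \ah-modules using
representations of $Sp(1)$, and real subspaces of quaternionic vector
spaces are classified by Dlab and Ringel \cite{DR} and by Pantilie
\cite{Pan}. We use no result of these papers, but we do borrow ideas. The
spaces $U_q$, the basis $v_a\in V_{q_a}$ and the products $uv$ below all
occur in Joyce's proof of \cite[Prop.~1.2.5]{Joy2}, and our two lemmas in
\S\ref{s12} rework and extend \cite[Prop.~1.2.2]{Joy2}. The view of $\oth$
as a fibrewise tensor product over the sphere is Quillen's. What I have
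not seen elsewhere is the map \eqref{phieq} and the formula
\eqref{keyeq}, which carry the proof.

\subsection{Models for quaternionic tensor products}
\label{s11}

Unmarked dimensions and tensor products are over $\R$, and tensor
products and duals are algebraic. The quaternions $\HH$ have the usual
basis $i_0=1,i_1,i_2,i_3$, and $\I$ is the span of $i_1,i_2,i_3$. Modules
and submodules are {\it left} $\HH$-modules.

For a real vector space $E$, quaternions multiply $\HH\ot E$ on both
sides. The real part $\re:\HH\ot E\to E$ satisfies
\begin{equation}
x=\sum_{c=0}^3 i_c\ot\re(\bar i_cx),\qquad
1\ot\re x=\frac14\sum_{c=0}^3 i_c\,x\,\bar i_c.
\label{reeq}
\end{equation}
A linear map $E\to F$ and its extension $\HH\ot E\to\HH\ot F$ will have
the same name. For $x\in\HH\ot E$ and $y\in\HH\ot F$, define
$xy\in\HH\ot E\ot F$ by the rule $(h\ot e)(h'\ot f)=hh'\ot e\ot f$. If
$U\subset\HH\ot E$ and $V\subset\HH\ot F$ are submodules, we view
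$U\ot F$ and $E\ot V$ as submodules of $\HH\ot E\ot F$.

The following notions come from \cite[\S1.1]{Joy2}.

\begin{dfn}
Given a module $U$ and a real subspace $U'$, write $U^\dagger$ for the
real vector space of $\HH$-linear maps $\alpha:U\to\HH$ with
$\alpha(U')\subset\I$. Evaluation gives an $\HH$-linear map
$\iota_U:U\to\HH\ot(U^\dagger)^*$, and $U$ is an {\it \ah-module} if
$\iota_U$ is injective. An example is $\HH$, with $\HH'=\I$. The {\it
quaternionic tensor product} of two \ah-modules is
\[
U\oth V=\bigl(\iota_U(U)\ot(V^\dagger)^*\bigr)\cap
\bigl((U^\dagger)^*\ot\iota_V(V)\bigr),
\]
and $(U\oth V)'$ consists of its elements with real part zero.

An {\it \ah-morphism} $\phi:U\to U_1$ is an $\HH$-linear map taking $U'$
into $U_1'$. Dualizing twice gives a map
$(U^\dagger)^*\to(U_1^\dagger)^*$. For two \ah-morphisms $\phi,\psi$, the
tensor product of these real maps restricts to an \ah-morphism
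$\phi\oth\psi$.
\end{dfn}

It helps to be free to use other spaces in place of $(U^\dagger)^*$.

\begin{dfn}
A {\it model} of an \ah-module $U$ is an embedding of $U$ as a submodule
of some $\HH\ot E$, such that $U'=U\cap\Ker\re$. It is {\it minimal} if
$E=\re U$, in which case $E\cong U/U'$.
\end{dfn}

Every submodule $U\subset\HH\ot E$ is an \ah-module with this choice of
$U'$, since the elements of $E^*$ give elements of $U^\dagger$ that
separate points. The next lemma holds in finite or infinite dimensions.

\begin{lem}
Every \ah-module has a minimal model, and all its models arise from this
one by enlarging $E$. For any models $U\subset\HH\ot E$ and
$V\subset\HH\ot F$, a model of the quaternionic tensor product is
\begin{equation}
U\oth V=(U\ot F)\cap(E\ot V)\subset\HH\ot E\ot F.
\label{tenseq}
\end{equation}
If \ah-morphisms $\phi,\psi$ are induced in some models by real linear
maps $f,g$, then $\phi\oth\psi$ is induced by $f\ot g$.
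\label{modellem}
\end{lem}

\begin{proof}
Each real functional $\epsilon$ on $U$ that vanishes on $U'$ is the real
part of some $\alpha\in U^\dagger$: define $\alpha$ by
$\re(h\alpha(u))=\epsilon(hu)$ for all $h\in\HH$. So $\re\iota_U(u)=0$
exactly when $u\in U'$, and $\iota_U$ is a model. By \eqref{reeq}, any
model takes values in $\HH\ot E_0$, where $E_0=\re U\cong U/U'$, and is
given by $u\mapsto\sum_c i_c\ot(\bar i_cu+U')$. This proves the first
claim.

Put $F_0=\re V$. The intersection in \eqref{tenseq} lies in both
$\HH\ot E_0\ot F$ and $\HH\ot E\ot F_0$, so it equals
$(U\ot F_0)\cap(E_0\ot V)$. It is therefore the same for all models,
including $\iota_U$ and $\iota_V$. Similarly, $f|_{E_0}$ and $g|_{F_0}$
are the maps induced by $\phi$ and $\psi$ on $U/U'$ and $V/V'$, whichever
models are used. This gives the last claim.
\end{proof}

The commutativity of $\oth$ is the exchange of $E$ and $F$ in
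\eqref{tenseq}. For associativity, take a third model $Z\subset\HH\ot G$.
Both bracketings of $U\oth V\oth Z$ are then the intersection of
$U\ot F\ot G$, $E\ot V\ot G$ and $E\ot F\ot Z$.

\subsection{Products of stable and semistable \ah-modules}
\label{s12}

All spaces in this section are finite-dimensional. Let $\Sph$ be the unit
sphere in $\I$, and for $q\in\Sph$ let $\C_q$ be the field $\R+\R q$. We
recall \cite[Defs.~1.2.1 and 1.2.3]{Joy2}.

\begin{dfn}
For $q\in\Sph$, let $X_q$ be $\HH$ with the real subspace $X_q'$ of
quaternions that anticommute with $q$, and let $\chi_q:X_q\to\HH$ be the
identity map. An \ah-module $U$ is {\it semistable} if it is generated by
the images of the maps $\id\oth\chi_q:U\oth X_q\to U$. Its {\it virtual
dimension} is $r=\dim U'-\frac12\dim U$. It is {\it stable} if it is
semistable and, for every $q\in\Sph$, the \ah-module $U\oth X_q$ is
isomorphic to the direct sum $rX_q$.
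\end{dfn}

Given a model $U\subset\HH\ot E$, put
\[
U_q=U\cap(\C_q\ot E)=\{u\in U:qu=uq\},\qquad n_q(U)=\dim_{\C_q}U_q.
\]
By Lemma \ref{modellem} these do not depend on the model. We first
restate the definition in terms of them.

\begin{lem}
The submodule $\HH U_q$ generated by $U_q$ equals $\{x\in U:xq\in U\}$,
and has dimension $4n_q(U)$. The \ah-module $U$ is semistable if and only
if the $U_q$ generate it. It is stable if and only if, in addition,
$n_q(U)$ equals the virtual dimension of\/ $U$ for every $q$.
\label{fibrelem}
\end{lem}

\begin{proof}
Choose $p\in\Sph$ anticommuting with $q$, so that $\HH=\C_q\oplus p\C_q$
and $X_q'=p\C_q$. Write $x\in\HH\ot E$ as $y+pz$ with $y,z\in\C_q\ot E$.
Then $qxq=-y+pz$, so $x$ and $xq$ both lie in $U$ exactly when
$y,z\in U_q$. Thus $\{x\in U:xq\in U\}=U_q\oplus pU_q=\HH U_q$, and a
$\C_q$-basis $u_1,\dots,u_n$ of $U_q$ is an $\HH$-basis of $\HH U_q$.

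The map $h\mapsto(h,hq)\in\HH\ot\R^2$ is a model of $X_q$, in which
$\chi_q$ is the first projection. By \eqref{tenseq},
\[
U\oth X_q=\{(x,xq):x\in\HH U_q\},
\]
so $\id\oth\chi_q$ has image $\HH U_q$. The pair $(x,xq)$ has real part
zero exactly when $y=0$, that is, when $x\in\bigoplus_bX_q'u_b$. Hence
$U\oth X_q\cong n_q(U)X_q$, and the lemma follows.
\end{proof}

Next we lift a semistable \ah-module to a direct sum of modules $X_q$.

\begin{lem}
Let $V\subset\HH\ot F$ be a minimal model of a semistable \ah-module of
dimension $4k$ and virtual dimension $s$. Let $G$ be a real vector space
with basis $g_1,g_1',\dots,g_k,g_k'$. Then there are $q_1,\dots,q_k\in\Sph$
and a linear map $\rho:G\to F$, with kernel $N$ of dimension $s$, that
takes
\[
X=\bigoplus_{a=1}^k\HH\,(1\ot g_a+q_a\ot g_a')\subset\HH\ot G
\]
bijectively to $V$. For each $q\in\Sph\setminus\{\pm q_1,\dots,\pm q_k\}$
we have
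\begin{equation}
\HH\ot G=X\oplus(\C_q\ot G)\qquad\text{and}\qquad n_q(V)=s.
\label{spliteq}
\end{equation}
\label{liftlem}
\end{lem}

\begin{proof}
The $V_q$ generate $V$, so $V$ has an $\HH$-basis $v_1,\dots,v_k$ with
$v_a\in V_{q_a}$ for some $q_a\in\Sph$. Write
$v_a=1\ot f_a+q_a\ot f_a'$, and set $\rho(g_a)=f_a$ and
$\rho(g_a')=f_a'$. Then $\rho$ takes $X$ bijectively to $V$. As
$F=\re V$, we have $\rho(G)=F$, and so $\dim N=2k-(2k-s)=s$.

Let $q\ne\pm q_a$ for all $a$. If $h$ and $hq_a$ both lie in $\C_q$, then
$h=0$, because $q_a\notin\C_q$. So $X\cap(\C_q\ot G)=0$. Both spaces have
dimension $4k$, which gives the splitting. Applying $\rho$ shows that
$V+\C_q\ot F=\HH\ot F$, and hence $\dim V_q=4k+2\dim F-4\dim F=2s$.
\end{proof}

This is all the preparation needed for \cite[Th.~1.2.6]{Joy2}.

\begin{thm}[Joyce]
Suppose that $U$ is a stable \ah-module with $\dim U=4j$ and
$\dim U'=2j+r$, and that $V$ is a semistable \ah-module with $\dim V=4k$
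and $\dim V'=2k+s$. Put $l=js+rk-rs$. Then $W=U\oth V$ is semistable, and
\[
\dim W=4l,\qquad\dim W'=2l+rs.
\]
When $V$ is stable, so is $W$.
\label{mainthm}
\end{thm}

\begin{proof}
Take minimal models $U\subset\HH\ot E$ and $V\subset\HH\ot F$, and use
the notation of Lemma \ref{liftlem} and its proof. Let
$\pi:\HH\ot E\to P$ be the quotient by $U$. Then $\dim E=2j-r$ and
$\dim P=4(j-r)$.

\smallskip\noindent{\it The dimension of\/ $W$.}
As $\rho:X\to V$ is bijective, we can define an $\HH$-linear map
\begin{equation}
\Phi:E\ot V\cong E\ot X\subset\HH\ot E\ot G
\xrightarrow{\ \pi\ot\id\ }P\ot G.
\label{phieq}
\end{equation}
An element of $E\ot V$ is uniquely of the form $\sum_az_av_a$ with
$z_a\in\HH\ot E$, and
\[
\Phi\Bigl(\sum_az_av_a\Bigr)
=\sum_a\bigl(\pi(z_a)\ot g_a+\pi(z_aq_a)\ot g_a'\bigr).
\]
By Lemma \ref{fibrelem}, $\Ker\Phi=\bigoplus_a(\HH U_{q_a})v_a$, which
has dimension $4kr$ since $U$ is stable. So $\Phi$ has rank
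$4k(2j-r)-4kr=8k(j-r)=\dim(P\ot G)$, and is surjective.

The composite $(\id\ot\rho)\circ\Phi$ is the restriction of
$\pi\ot\id:\HH\ot E\ot F\to P\ot F$ to $E\ot V$. By \eqref{tenseq} its
kernel is $W$. Therefore $W=\Phi^{-1}(P\ot N)$, and
\[
\dim W=4kr+4(j-r)s=4l.
\]

\smallskip\noindent{\it Semistability.}
Intersect \eqref{tenseq} with
$\C_q\ot E\ot F=(\C_q\ot E)\ot_{\C_q}(\C_q\ot F)$. Since $\C_q$ is a
commutative field, we get
\begin{equation}
W_q=(U_q\ot F)\cap(E\ot V_q)=U_q\ot_{\C_q}V_q,
\label{wqeq}
\end{equation}
the span of the products $uv$ with $u\in U_q$ and $v\in V_q$. Let
$S\subset W$ be the submodule generated by all the $W_q$. It contains
$\Ker\Phi$, so to prove $S=W$ we need only show that
$P\ot N\subset\Phi(S)$.

Fix $h\in\HH$ and $\nu\in N$. Let $q\ne\pm q_1,\dots,\pm q_k$, and use
\eqref{spliteq} to write $h\ot\nu=x+y$ with $x\in X$ and
$y\in\C_q\ot G$. Then $v=\rho(x)=-\rho(y)$ lies in $V_q$. Any $u\in U_q$
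commutes with $\C_q$, so $uy\in U\ot G$ and $(\pi\ot\id)(uy)=0$. Hence
\begin{equation}
\pi(uh)\ot\nu=(\pi\ot\id)(ux)=\Phi(uv)\in\Phi(S).
\label{keyeq}
\end{equation}

Thus the submodule $\{u\in U:\pi(uh)\ot\nu\in\Phi(S)\}$ contains $U_q$
for all but finitely many $q$. Now $U_q$ depends continuously on $q$,
since it is the kernel of $u\mapsto qu-uq$ and has constant dimension
$2r$. So this submodule contains every $U_q$, and is the whole of $U$.
Finally, the elements $uh$ with $u\in U$ and $h\in\HH$ span $\HH\ot E$,
by the second identity in \eqref{reeq} and the equality $E=\re U$. Hence
$P\ot N\subset\Phi(S)$, and $W$ is semistable.

\smallskip\noindent{\it The dimension of\/ $W'$, and stability.}
By \eqref{wqeq}, $n_q(W)=r\,n_q(V)$ for all $q$. Lemma \ref{liftlem} now
applies to $W$ as well as to $V$. Taking $q$ outside a finite set, we see
that $W$ has virtual dimension $rs$, that is, $\dim W'=2l+rs$. If $V$ is
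stable, then $n_q(W)=rs$ for every $q$, and $W$ is stable by Lemma
\ref{fibrelem}.
\end{proof}

\section{Algebras of q-holomorphic functions}

This chapter depends only on \S\ref{s11}. In \S\ref{s21} we show that
the H-algebra axioms can be inherited from a real commutative algebra,
and in \S\ref{s22} we take that algebra to be the smooth functions on a
manifold.

\subsection{H-algebras}
\label{s21}

The next definition is Axiom A of \cite[\S2.1]{Joy2}.

\begin{dfn}
An {\it H-algebra} is an \ah-module $A$, with an \ah-morphism
$\mu:A\oth A\to A$ and an element $1\in A$, such that
\begin{itemize}
\item[(i)] $\mu$ vanishes on the antisymmetric elements of $A\oth A$;
\item[(ii)] $\mu\circ(\mu\oth\id)=\mu\circ(\id\oth\mu)$ on
$A\oth A\oth A$;
\item[(iii)] $1\notin A'$ and $\I\cdot1\subset A'$;
\item[(iv)] $\mu(1\oth a)=\mu(a\oth1)=a$ for all $a\in A$.
\end{itemize}
Here $1\oth a$ and $a\oth1$ are the products $1a$ and $a1$ of
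\S\ref{s11}, formed in a model $A\subset\HH\ot E$. They lie in $A\oth A$,
because (iii) forces $1\in\R\ot E$.
\end{dfn}

\begin{lem}
Let $R$ be a commutative, associative real algebra with identity
$1_R\ne0$ and multiplication $m:R\ot R\to R$. Let $A\subset\HH\ot R$ be a
submodule containing $1=1\ot1_R$, and suppose that $m$ takes
$(A\ot R)\cap(R\ot A)$ into $A$. Then $A$ is an H-algebra, with $\mu$ the
restriction of\/ $m$.
\label{alglem}
\end{lem}

\begin{proof}
By Lemma \ref{modellem} the intersection is $A\oth A$. The map $\mu$ is
$\HH$-linear and commutes with $\re$, so it is an \ah-morphism. By the
same lemma, $\mu\oth\id$ and $\id\oth\mu$ are restrictions of $m\ot\id$
and $\id\ot m$. So (i), (ii) and (iv) are restrictions of the
commutative, associative and identity laws of $R$. Part (iii) holds
because $A'=A\cap(\I\ot R)$.
\end{proof}

\subsection{Q-holomorphic functions and the Leibniz rule}
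\label{s22}

Let $M$ be a hypercomplex manifold, and let $R=C^\infty(M,\R)$, so that
$\HH\ot R$ is the space of smooth $\HH$-valued functions on $M$. As in
\cite[\S3.1]{Joy2}, the complex structures $I_1,I_2,I_3$ make the real
1-forms on $M$ into an $\HH$-module, with $i_c$ acting as $I_c$.

\begin{dfn}
Let $D$ be the $\HH$-linear map from $\HH\ot R$ to the real 1-forms given
by $D(h\ot f)=h\cdot df$. Explicitly,
\[
D\Bigl(\sum_ci_c\ot f_c\Bigr)=df_0+I_1df_1+I_2df_2+I_3df_3.
\]
The elements of $A=\Ker D$ are the {\it q-holomorphic functions} on $M$,
and $A'$ consists of those with values in $\I$.
\end{dfn}

We come to \cite[Th.~3.2.5]{Joy2}.

\begin{thm}[Joyce]
For every hypercomplex manifold $M$, multiplication of real functions
makes $A$ into an H-algebra, whose identity is the constant function $1$.
\label{halgthm}
\end{thm}

\begin{proof}
The kernel $A$ is a submodule of $\HH\ot R$ containing $1$. The Leibniz
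rule gives
\[
D\bigl(m(h\ot f\ot g)\bigr)=g\,D(h\ot f)+f\,D(h\ot g).
\]
Each term on the right defines a linear map on $\HH\ot R\ot R$. The first
vanishes on $A\ot R$, and the second on $R\ot A$. So $m$ takes their
intersection into $A$, and Lemma \ref{alglem} applies.
\end{proof}

If elements of $\HH\ot R\ot R$ are read as functions on $M\times M$, then
$m$ is restriction to the diagonal. So our multiplication is the one in
\cite[Def.~3.2.4]{Joy2}.

\section{Comparisons and conclusions}

Joyce's proof of Theorem \ref{mainthm} has two separate main steps. He
finds $\dim(U\oth V)$ by showing that an obstruction space in
$\HH\ot U^\dagger\ot V^\dagger$ vanishes \cite[Prop.~1.2.4]{Joy2}. He
then obtains semistability by exhibiting $l$ independent products
\cite[Prop.~1.2.5]{Joy2}, using two general position statements whose
proofs are not given there. In our proof the map $\Phi$ does both jobs.
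Formula \eqref{keyeq} supplies preimages directly, so no vectors have to
be put in general position.

The route through Quillen's theory \cite{Qui} gives more structural
information than ours, but it needs more machinery. In outline, one sets
up a correspondence with coherent sheaves on $\mathbb{CP}^1$ carrying a
conjugation over the antipodal map, uses cohomology to match $\oth$ with
the tensor product of sheaves, and reads off the theorem from the
splitting of sheaves into line bundles and torsion. The proof in
\S\ref{s12} needs no sheaves, cohomology or classification theorem. Its
one ingredient beyond linear algebra is that kernels of constant
dimension vary continuously.

For Theorem \ref{halgthm}, Joyce embeds $A\oth A$ in the q-holomorphic
functions on $M\times M$, which involves proving that the resulting
functions are smooth, and then restricts to diagonals in $M\times M$ and
$M\times M\times M$. Computing $\oth$ in the model $A\subset\HH\ot R$
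removes these steps. Smoothness and the axioms come from $R$, and only
the Leibniz rule is left to check.

\begin{thebibliography}{9}

\bibitem{DR} V. Dlab and C.M. Ringel, {\it Real subspaces of a quaternion
vector space}, Canad. J. Math. 30 (1978), 1228--1242.

\bibitem{Joy1} D. Joyce, {\it Hypercomplex algebraic geometry}, Quart. J.
Math. Oxford 49 (1998), 129--162.

\bibitem{Joy2} D. Joyce, {\it A theory of quaternionic algebra, with
applications to hypercomplex geometry}, arXiv:math/0010079, 2000.

\bibitem{Pan} R. Pantilie, {\it On the classification of the real vector
subspaces of a quaternionic vector space}, arXiv:1109.6467, 2011.

\bibitem{Qui} D. Quillen, {\it Quaternionic algebra and sheaves on the
Riemann sphere}, Quart. J. Math. Oxford 49 (1998), 163--198.

\bibitem{Wid} D. Widdows, {\it Quaternionic algebra described by $Sp(1)$
representations}, Quart. J. Math. 54 (2003), 463--481.

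\end{thebibliography}

\end{document}
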